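\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\GSp}{\operatorname{GSp}}\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\End}{\operatorname{End}}
\newcommand{\Spa}{\operatorname{Spa}}\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\res}{\operatorname{res}}\newcommand{\val}{\operatorname{val}}
\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}\newcommand{\T}{\mathbb T}\newcommand{\DD}{\mathbb D}
\newcommand{\Fpbar}{\overline{\F}_p}\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\rbar}{\bar r}\newcommand{\rhobar}{\bar\rho}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}\newcommand{\fV}{\mathfrak V}
\newcommand{\Fl}{\mathrm{Fl}}\newcommand{\e}{\mathbf e}\newcommand{\ct}{\widehat\otimes}
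\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}\newcommand{\tH}{\widetilde H}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[equation]{Definition}

\title{Mod $p$ local-global compatibility for $\GSp_4$ without local hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
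\maketitle

\begin{abstract}
Let $p$ be an odd prime, $F\neq\Q$ a totally real field, and $w$ a place dividing $p$. Let $\rbar:G_F\to\GSp_4(\Fpbar)$ be absolutely irreducible and modular for a compact mod centre form of $\GSp_4$ that splits at $w$. We prove that the $\GSp_4(F_w)$-action on the Hecke eigenspace of $\rbar$ determines $\rbar|_{G_{F_w}}$. The field $F_w$, the representation $\rbar|_{G_{F_w}}$ and the level away from $w$ are arbitrary, and there is no Taylor--Wiles hypothesis.
\end{abstract}

\section{Introduction}
Let $K$ be a $p$-adic completion of a number field $F$. A modular mod $p$ representation $\rbar$ of $G_F$ cuts out a Hecke eigenspace $\Pi(\rbar)$ in a space of mod $p$ automorphic forms, on which a reductive group over $K$ acts. One expects $\Pi(\rbar)$ to realize a mod $p$ Langlands correspondence. In particular, it should determine $\rhobar=\rbar|_{G_K}$.

There are two approaches to this question. The first reads the parameters of $\rhobar$ from normalized Hecke operators. It began with \cite{BD}, continued in \cite{HLM,PQ}, and in \cite{LLHMPQ} reached all generic Fontaine--Laffaille $\rhobar$ for $\GL_n$ over unramified $K$. The second is due to Scholze \cite{Sch18}, who used the Lubin--Tate tower to treat $\GL_2(K)$ for all $K$; see \cite{Liu} for a partial extension to $\GL_n$. For $\GSp_4$, the best result we know is that of Enns and Lee \cite{EL}, who follow the first approach. They assume that $p$ splits completely in $F$, that $\rbar$ is unramified away from $p$ and satisfies Taylor--Wiles and potential diagonalizability conditions, and that at all places above $p$ it is upper-triangular, maximally nonsplit, strongly generic and of parallel weight. We remove all of these assumptions.

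Our global setup is as follows. Let $p$ be odd, and let $E/\Q_p$ be a finite extension with ring of integers $\cO_E$ and residue field $\F$. Let $F\ne\Q$ be totally real and $w\mid p$. Let $D$ be a totally definite quaternion algebra over $F$ which splits at $w$, and put $\cG=\mathrm{GU}_2(D)$. Fix a compact open subgroup $U^w\le\cG(\A_F^{\infty,w})$, a finite-dimensional smooth $\F[U^w]$-module $\sigma$, and a smooth character $\chi:(\A_F^\infty)^\times/F^\times\to\F^\times$. Let $\cA_\chi$ be the space of locally constant functions
\[
f:\cG(F)\backslash\cG(\A_F^\infty)\to\sigma,\qquad f(zgh)=\chi(z)h^{-1}f(g)\quad(z\text{ central},\ h\in U^w).
\]
Let $\Sigma$ be a finite set of places containing those above $p$ and those where the data ramify. Let $\T$ be the polynomial $\cO_E$-algebra on the usual Hecke operators $T_{v,0},T_{v,1},T_{v,2}$ for $v\notin\Sigma$. A continuous $\rbar:G_F\to\GSp_4(\F)$ unramified outside $\Sigma$ defines a maximal ideal $\m\subset\T$, modulo which $\rbar(\mathrm{Frob}_v)$ has similitude $q_v^3T_{v,0}$ and characteristic polynomial
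\[
X^4-T_{v,1}X^3+(q_vT_{v,2}+(q_v^3+q_v)T_{v,0})X^2-q_v^3T_{v,0}T_{v,1}X+q_v^6T_{v,0}^2.\tag{$*$}
\]
Put $\Pi(\rbar)=\cA_\chi[\m]$.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $p$ be odd and let $K/\Q_p$ be any finite extension. Consider two sets of data as above, possibly over different totally real fields, each with $F_w=K$. Suppose that $\rbar_i$ is absolutely irreducible and $\Pi(\rbar_i)\neq0$ for $i=1,2$. Put $\rhobar_i=\rbar_i|_{G_K}$.
\begin{itemize}
\item[(i)] If $\Pi(\rbar_1)\cong\Pi(\rbar_2)$ as $\GSp_4(K)$-representations, then $\rhobar_1$ and $\rhobar_2$ are $\GSp_4(\Fpbar)$-conjugate.
\item[(ii)] If $\Pi(\rbar_1)$ embeds in $\Pi(\rbar_2)$, then $\rhobar_1$ embeds in a direct sum of copies of $\rhobar_2$.
\end{itemize}
\end{theorem*}

The eigenspaces of \cite{EL} are among those considered here. Unlike \cite{EL}, we give no formula for the parameters of $\rhobar$ in terms of group algebra operators. Our global inputs are stated in Theorems \ref{thm:geometry} and \ref{thm:classical}. One of them, \cite{Shin}, is conditional on the twisted weighted fundamental lemma, and hence so is our theorem. The same is true of Arthur's classification, on which \cite{EL} relies.

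As in \cite{Sch18}, we use $p$-adic uniformization to pass from $\cG$ to a Shimura variety, here a compact threefold. Two difficulties arise. The forms on $\cG$ see only the basic locus of the threefold, and taking $H^3$ need not commute with taking $\m$-torsion. We deal with both by choosing coefficients attached to a nilpotent Higgs field $\theta$ on the Fargues--Fontaine curve. With these coefficients the cohomology concentrates near one point of the flag variety, the Springer fibre of $\theta$, and we choose $\theta$ so that this point is basic.

The concentration is proved in \S\ref{sec:micro}. It is a mod $p$ analogue of the geometric Sen theory of \cite{Pan,RC}, and its proof linearizes the period map in the spirit of the Banach--Colmez tangent spaces of \cite{IW}. In \S\ref{sec:abstract} we construct a left exact functor on smooth representations of $\GSp_4(K)$. We prove the estimate which will show that it does not kill $\Pi(\rbar)$, and explain how to extract a representation of the Weil group from it. In \S\ref{sec:global} we compute the functor on $\Pi(\rbar)$, using the Igusa stacks of \cite{DvHKZ} and the uniformization theorem of \cite{SW}.

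\subsection{Notation and preliminaries}\label{sec:notation}
Put $G=\GSp_4(K)$. Let $q$ be the size of the residue field of $K$, and let $C$ be a completed algebraic closure of $K$. Fix $\varepsilon=(1,\zeta_p,\dots)$ and $\varpi=(p,p^{1/p},\dots)$ in $C^\flat$. Cohomology of diamonds and v-stacks is v-cohomology \cite{Sch17}, and $\cO^+$ is the \emph{tilted} integral structure sheaf. The letter $c$ denotes a constant which may change from line to line.

Let $k$ be an algebraically closed, spherically complete extension of $\Fpbar((u))$ with $|k^\times|=\mathbb R_{>0}$ and $|u|=1/p$. Let $k_1\subset k$ be the completed algebraic closure of $\Fpbar((u))$. We work over the perfectoid space
\[
\cS=\Spa k\times_{\operatorname{Spd}\Fpbar}\Spa C^\flat .
\]
A module is \emph{bounded} if a power of $u$ kills it. We write $\approx$ for a map with bounded kernel and cokernel.

Let $S=\Spa(R,R^+)$ be affinoid perfectoid over $C^\flat$. Let $\cX_S$ be its Fargues--Fontaine curve for $\Q_p$ \cite{FF,FS}, and put $B_i=H^0(\cX_S,\cO(i))$. Let $\e:B_1\to1+R^{\circ\circ}$ be the inverse of $x\mapsto\log[x]$. The element $t=\log[\varepsilon]$ cuts out the divisor $\infty=S^\sharp$. For $f\in t^{-1}B_i$ put $\res f=(tf)(\infty)$. Give $R$ the spectral norm and valuation with $|\varpi|=1/p$ and $\val\varpi=1$. We use the Gauss norm $\|\sum[a_j]p^j\|=\sup|a_j|^{1/2}p^{-j}$, for which $t$ is a unit in the completion. The symbol $O(p^m)$ denotes an element of norm at most $cp^{-m}$. The following facts hold uniformly in $S$, for $i=1,2$.
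\begin{itemize}
\item[\textbf{(N1)}] For $0\ne f\in B_1$, the product $\|f\|\val(\e(f)-1)$ lies between two positive constants.
\item[\textbf{(N2)}] For $f\in t^{-1}B_i$, the image of $tf$ in the Banach ring $B_{\mathrm{dR}}^+/t^2$ has norm at most $c\|f\|$.
\item[\textbf{(N3)}] Each $a\in R^\sharp$ is v-locally of the form $\res f$ with $f\in t^{-1}B_i$ and $\|f\|\le c|a|$.
\end{itemize}
The first is read from the Newton polygon of $\log[x]$. The second follows from $\varphi(tf)=p^itf$ and the maximum principle. For $i=1$ the third follows from the first and from $\log(1+pR^{\sharp+})=pR^{\sharp+}$. For $i=2$, multiply by a fixed element of $B_1(C^\flat)$ not vanishing at $\infty$.

Suppose that $f\in t^{-1}B_2$ has $|\res f|\le p^{-M}$. Subtract a small element with the same residue, as in (N3), and apply $\e$. By (N1) this gives a well-defined unit
\begin{equation}\label{eq:e}
\e(f)\in(\cO^+/\varpi^{p^{M-c}})^\times .
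\end{equation}
This construction turns sums into products, and $\e(f)=1$ if also $\|f\|\le p^{-M}$.

\section{Microlocalization on the flag variety}\label{sec:micro}

\subsection{A Higgs field}\label{sec:higgs}
On the curve $\cX_S\otimes_{\Q_p}K$ consider $\cE=\cO(1/2)^{\oplus2}$, with its symplectic form valued in the line bundle of degree one. Its endomorphism algebra is $A=M_2(D_K)$, where $D_K$ is the quaternion division algebra over $K$. The adjoint involution $\dagger$ is conjugate transpose. Put $\langle x,y\rangle=\mathrm{Tr}_{K/\Q_p}\mathrm{trd}(xy)$, and give $A$ the $\Q_p$-norm with unit ball $A^\circ=M_2(\cO_{D_K})$ and values in $p^{\Z}\cup\{0\}$. The groups
\[
H_n=\{g\in1+p^nA^\circ:g^\dagger g=1\}\qquad(n\ge1)
\]
are uniform of dimension $d=10[K:\Q_p]$, with $H_n^p=H_{n+1}$ and $[H_n,H_n]\subset H_{2n}$.

The inclusion $K\subset C$ gives a point $\infty_K$ above $\infty$. Let $\Fl$ be the variety of Lagrangians $\ell_z$ in the fibre of $\cE$ at $\infty_K$. Let $\n_z$ be the space of elements of $\mathfrak{sp}_4$ which kill $\ell_z$ and have image in $\ell_z$. Both have dimension $3$. The variety $\Fl$ is defined over $K$. We give it and the spaces $\n_z$ the $G_K$-stable integral structures over $\cO_C$ coming from the maximal order $\cO_C\langle i,j/\sqrt{j^2}\rangle$ of $D_K\otimes_KC$. Here $i,j$ are standard generators, with $i^2$ a unit and $j^2$ a uniformizer. Write $\n_z^\circ$ for the unit ball.

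Let $\cE_z\subset\cE$ consist of the sections whose value at $\infty_K$ lies in $\ell_z$. Let $\Fl^a$ be the open locus where $\cE_z$ is geometrically trivial. Its trivializations, as a bundle with a symplectic form up to similitude, form a $G$-torsor $\cM\to\Fl^a$. This is the basic local Shimura variety at infinite level. (Other sign conventions twist $\cM$ by a fixed torsor under the centre, which affects nothing below.) A smooth $\F[G]$-module $\tau$ thus gives an $H_1$-equivariant sheaf $\cF_\tau$ on $\Fl^a$.

For $\theta\in A\otimes_{\Q_p}B_1(k_1)$ with $\theta^\dagger=-\theta$, let $\beta$ be its value at $\infty_K$. This is an $\mathfrak{sp}_4$-valued function on $\cS^\sharp$. Let $\mathfrak u\subset\mathfrak{sp}_4(K)$ be the strictly upper-triangular subalgebra.

\begin{lemma}\label{lem:theta}
There exist such a $\theta$, a nonzero $t_0\in B_1(k_1)$, and a section $z_0$ of $\Fl^a$ over $\cS^\circ=\{t_0(\infty)\ne0\}\subset\cS$, with the following properties at each geometric point of $\cS^\circ$.
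\begin{itemize}
\item[(i)] The linear form $\langle\beta,\cdot\rangle$ on $\n_z$ vanishes if and only if $z=z_0$.
\item[(ii)] Some trivialization $\alpha$ of $\cE_{z_0}$ satisfies $\alpha^{-1}\theta\alpha\in\mathfrak u\otimes B_1$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose an isomorphism $k_1\cong C^\flat$ over $\Fpbar$, and let $t_0$ correspond to $t$. A point of $\cM$ gives a modification $\alpha_0:\cO^4\to\cE$ over $k_1$ at a zero of $t_0$. As $G$ is Zariski dense in $\GSp_4$, we may assume that the kernel of $\alpha_0$ at that point is transverse to the span of the first two basis vectors. Then $\alpha_0(\cO)\subset\alpha_0(\cO^2)$ are trivial saturated subbundles of $\cE$. Choose a regular $X_0\in\mathfrak u$ and put
\[
\theta=t_0\,\alpha_0X_0\alpha_0^{-1}.
\]
This has no pole, since $\alpha_0^{-1}$ has only a simple pole.

On $\cS^\circ$ the element $\beta$ is regular nilpotent. It therefore preserves exactly one Lagrangian $z_0$, the fibre of $\alpha_0(\cO^2)$. Since $\n_z^\perp$ is the stabilizer of $\ell_z$, this gives (i). The bundle $\cE_{z_0}$ has a perfect form with values in a line bundle of degree zero, and $\alpha_0(\cO^2)$ is a Lagrangian subbundle. So $\cE_{z_0}$ is an extension of $\cO^2$ by $\cO^2$, hence trivial. The subbundles $\alpha_0(\cO)$ and $\alpha_0(\cO^2)$ come from a $K$-rational flag. Finally, $\theta$ preserves $\cE_{z_0}$ and is strictly triangular for this flag.
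\end{proof}

Fix $\theta$, scaled by a power of $p$ so that $\e\langle\theta,A^\circ\rangle\subset1+u\cO_k$. For $g\in H_1$ put
\[
\psi(g)=\e\langle\theta,\log g\rangle .
\]
Then $\psi(g^p)=\psi(g)^p$. On $H_n$ the function $\psi$ is trivial modulo $u^{p^n}$ and is a character modulo $u^{p^{2n}}$. Also $\psi(xgx^{-1})\equiv\psi(g)$ modulo $u^{p^{n+n'}}$ for $x\in H_n$ and $g\in H_{n'}$.

\subsection{Coefficient modules}\label{sec:coefficients}
Let $n,N$ be positive integers with $2N<p^n$. We say that a statement holds for $(n,N)$ \emph{large} if, for some $c$, it holds whenever $N\ge c$ and $p^n\ge cN$.

Let $g_1,\dots,g_d$ be an ordered basis of $H_n$. Choose a finite extension $k_0\subset k_1$ of $\F((u))$, with ring of integers $\cO_0$, containing elements $c_i\equiv\psi(g_i)$ modulo $u^{Np^n}$. Put $\Lambda=\F[[H_n]]$ and $y_i=g_i-c_i\in\cO_0[[H_n]]$. Give $y_i$ weight $Np^n$, and give elements of $\cO_0$ their $u$-adic valuation as weight. Let $\Fil^a\subset\cO_0[[H_n]]$ be the closed span of all products $by_{i_1}\cdots y_{i_s}$ of weight at least $a$. This is a complete multiplicative filtration by ideals. Let $\cD$ be the completion of $\cO_0[[H_n]][1/u]$ for the induced filtration, and let $\cD^\circ=\Fil^0\cD$. Put
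\[
L=\Hom^{\mathrm{cts}}_{k_0}(\cD,k_0),\qquad\cL=L/L^\circ,
\]
where $L^\circ$ is the unit ball. We view $L$ as a space of continuous functions on $H_n$, with the action by right translation.

\begin{lemma}\label{lem:D}
\begin{itemize}
\item[(i)] The rings $\cD^\circ$ and $\cD$ are noetherian domains, and $\cD$ is flat over its subring $\Lambda$.
\item[(ii)] For $j\ge n$, each $g\in H_j$ acts on $L^\circ/u^{Np^j}$ by $\psi(g)$. In particular $\cL$ is smooth.
\item[(iii)] Let $L'$ be attached to $n'\ge n$ and $N'\ge N$, over the same $k_0$. Then there is a continuous $H_n$-equivariant injection $\operatorname{Ind}_{H_{n'}}^{H_n}L'\to L$.
\end{itemize}
\end{lemma}
\begin{proof}
For $h\in H_n$ we have $h-1\in\Fil^{p^n}$. Commutators in $H_n$ are $p^n$th powers, so $y_iy_j-y_jy_i\in\Fil^{p^{2n}}$. As $p^{2n}>2Np^n$, the graded ring is commutative. Every element of $\cO_0[[H_n]]$ is uniquely a series in the ordered monomials $y^a$, so the graded ring is the polynomial ring $(\operatorname{gr}\cO_0)[y_1,\dots,y_d]$. The graded ring of $\cD$ is its localization at $u$. Now (i) follows from \cite[Propositions 1.1 and 1.2]{ST} and the flatness of $\Lambda\to\cO_0[[H_n]]$.

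Writing $g\in H_n$ as $\prod g_i^{a_i}$ gives (ii) for $j=n$. The general case follows by taking $p$th powers.

By (ii) and the conjugation property of $\psi$, the operator $y_i^{p^{n'-n}}$ has norm at most $|u|^{Np^{n'}}$ on the induced module. So a function $f$ in that module satisfies $|(y^af)(1)|\le c|u|^{Np^n|a|}\|f\|$. This proves (iii).
\end{proof}

\subsection{Small isometries}
Let $\cR$ be the groupoid over $\Fl$ whose arrows are the isometries $\cE_z\to\cE_{z'}$. Its arrows with source $z\in\Fl(S)$ are
\[
\cR(z)=\{g\in A\otimes t^{-1}B_1:g^\dagger g=1,\ g\cE_z\subset\cE\}.
\]
The condition $\|g-1\|\le p^{-m}$ defines a subgroupoid $\cR_m$, normalized by $H_1$. Its arrows without pole are the elements of $H_m$.

\begin{lemma}\label{lem:coordinates}
There is an integer $c_0$ such that for $m\ge c_0$ and all $z$ there are injections of v-sheaves $T:H_m\backslash\cR_m(z)\to\n_z$, compatible as $m$ varies, with
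\[
\res g=T(g)+O(p^{2m}),\qquad p^{m+c_0}\n_z^\circ\subset\operatorname{im}T\subset p^{m-c_0}\n_z^\circ .
\]
The target of an arrow in $\cR_m(z)$ is $z+O(p^m)$.
\end{lemma}
\begin{proof}
Let $\Xi$ be the completion of $\cE$ at $\infty_K$. Locally on $S$, choose an integral symplectic basis adapted to $\ell_z$, with a bounded lift to $\Xi$. In this basis
\[
g=\begin{pmatrix}g_{11}&g_{12}/t\\g_{21}&g_{22}/t\end{pmatrix}
\]
with $g_{ij}$ regular. By (N2), the matrices $g_{11}-1$, $g_{12}$ and $g_{21}$ are $O(p^m)$ modulo $t$. Let $T(g)\in\n_z$ have upper right block $g_{11}^{-1}g_{12}$ modulo $t$. Write $\widetilde T$ for a lift of an element $T\in\n_z$ to the corresponding nilradical over $B_{\mathrm{dR}}^+$.

The matrix $g(1-\widetilde T(g)/t)$ is symplectic, its upper left block is invertible, and its off-diagonal blocks are regular. So it is regular. Hence $g^{-1}\Xi=(1-\widetilde T(g)/t)\Xi$, which shows that $T(g)$ determines, and depends only on, the coset $H_mg$. It also gives the formula for $\res g$. The target of $g$ is spanned by the first block column modulo $t$.

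Conversely, let $T\in\n_z$ be small. Using (N3), choose v-locally $Z_0,Z_1,\ldots\in A\otimes t^{-1}B_1$, with poles only at $\infty_K$, such that
\[
\res Z_0=T,\qquad\res Z_{i+1}=(Z_i\widetilde T)(\infty_K).
\]
Each residue kills $\ell_z$, so each $Z_i\widetilde T$ is regular. By (N2) and (N3) we can take $\|Z_i\|\le(c|T|)^{i+1}$. Put $g_0=1+\sum Z_i$. Then $g_0(1-\widetilde T/t)$ is regular. So $g_0g_0^\dagger$ has no pole, and is an $A$-valued function close to $1$. The element $g=(g_0g_0^\dagger)^{-1/2}g_0$ lies in $\cR(z)$, with $T(g)=T$ and $\|g-1\|\le c|T|$.
\end{proof}

Now work over an affinoid perfectoid $S_0\to\cS$, and allow constants to depend on $S_0$. Put $\Phi(g)=\langle\theta,g-1\rangle\in t^{-1}B_2$. On $\cR_m$ we have
\begin{equation}\label{eq:phase}
\Phi(g'g)=\Phi(g')+\Phi(g)+O(p^{2m}),\qquad\res\Phi(g)=\langle\beta,T(g)\rangle+O(p^{2m}).
\end{equation}
On $H_m$ we have $\e(\Phi)\equiv\psi$ modulo $u^{p^{2m}}$.

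Suppose that $\cR_n$ acts on a v-sheaf $Y\to\Fl_{S_0}$. For $m\ge n$ consider
\[
q_m:[Y/H_n]\to[Y/H_n\cR_m].
\]
Every map from an affinoid perfectoid $S$ to the target lifts v-locally to $Y$. The fibre of $q_m$ over such a lift, with image $z\in\Fl(S)$, is $H_m\backslash\cR_m(z)$. Let $\Fil_m$ be the Leray filtration for $q_m$ on the cohomology of a sheaf on $[Y/H_n]$.

\begin{lemma}\label{lem:leray}
Let $m'\ge m$. Let $a$ be a linear combination of automorphisms of $[Y/H_n]$ and the sheaf, lying over $[Y/H_n\cR_{m'}]$. Suppose that, v-locally on every $S$, the operator $a$ kills all classes on $H_{m'}\backslash\cR_{m'}(z)$ restricted from $H_m\backslash\cR_m(z)$. Then $a\Fil_m^i\subset\Fil_{m'}^{i+1}$ for all $i$.
\end{lemma}
\begin{proof}
There is a morphism from the Leray spectral sequence of $q_m$ to that of $q_{m'}$ which is the identity on the abutment. By hypothesis its composite with $a$ vanishes on the direct image sheaves, hence on $E_2$ and $E_\infty$.
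\end{proof}

\subsection{Cohomology of polydiscs}\label{sec:discs}
Let $\DD=\{|T_1|,|T_2|,|T_3|\le|p|\}$ be a polydisc over $S^\sharp$. It has the affinoid perfectoid cover
\[
\widetilde\DD=\{x_1,x_2,x_3\in1+\varpi\cO^+\},\qquad T_i=\log x_i^\sharp,
\]
with group $\Gamma=\Z_p^3$, where $\gamma_i$ multiplies $x_i$ by $\varepsilon$. For $\eta\in1+R^{\circ\circ}$ let $\cO^+(\eta)$ be the sheaf on $\DD$ of functions on $\widetilde\DD$ with $\gamma_1f=\eta f$ and $\gamma_2f=\gamma_3f=f$.

\begin{lemma}\label{lem:discs}
\begin{itemize}
\item[(i)] Suppose that $|\log\eta^\sharp|\ge\delta>0$ everywhere on $S$. For $j\ge0$, the cohomology of $\cO^+(\eta^{p^j})$ modulo any pseudo-uniformizer of $R$ is killed by $\varpi^{cp^j}$, where $c$ depends only on $\delta$.
\item[(ii)] There is an integer $c_1$, depending only on $p$, with the following property for all $P\in p^{\Z}$. Each class in $\varpi^{P/p^3}H^i(\DD,\cO^+/\varpi^P)$ restricts on $p^{c_1}\DD$ to a class pulled back from $S$.
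\end{itemize}
\end{lemma}
\begin{proof}
The cohomology is almost the continuous $\Gamma$-cohomology of the sections over $\widetilde\DD$, and $\cO^+(\widetilde\DD)$ is almost $\widetilde R^+=R^+\langle((x_i-1)/\varpi)^{1/p^\infty}\rangle$. For $l\ge0$ put $R_l^+=R^+\langle((x_i-1)/\varpi)^{p^l}\rangle$. As $a$ runs over $(\Z[1/p]\cap[0,p^l))^3$, the elements $x^a$ and $(x-1)^a$ are bases of the same $\F_p$-space. Therefore
\[
\varpi^{3p^l}\widetilde R^+\subset\widehat{\bigoplus}_a\,x^aR_l^+\subset\widetilde R^+ .
\]
Since $\val(\varepsilon-1)=p/(p-1)$, the operator $\gamma_i$ acts on $x^aR_l^+$ as $\varepsilon^{a_i}$ modulo elements of valuation $p^l/(p-1)$.

(i) For $b\in\Z[1/p]$ we have $\log\eta^\sharp=\log(\eta\varepsilon^{-b})^\sharp$. By (N1) and (N2), $\eta-\varepsilon^b$ therefore divides a power of $\varpi$ depending only on $\delta$. For $l$ large in terms of $\delta$, a geometric series then inverts $\gamma_1-\eta$ on every summand, with a uniform bound. So $\varpi^c(\gamma_1-\eta)^{-1}$ preserves $\widetilde R^+$. It commutes with $\Gamma$, so it gives a null-homotopy of $\varpi^c$ on the Koszul complex. This is the case $j=0$. Conjugating by Frobenius gives the others.

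(ii) Take $l=1$. If $a_i\notin\Z$, then $\gamma_i-1$ acts on $x^aR_1^+$ as an automorphism times $\varepsilon^{a_i}-1$, which divides $\varpi$. The remaining summands lie in $R_0^+$. So for a constant $c$ independent of $P$, every class multiplied by $\varpi^c$ comes from $H^i(\Gamma,R_0^+/\varpi^P)$.

By Frobenius it suffices to treat one $P$, and we take $P\ge p^3c$. The disc $p^j\DD$ is covered by $\{x_i\in1+\varpi^{p^j}\cO^+\}$, with group $p^j\Gamma$. If $p^j>P$, elements of $R_0^+/\varpi^P$ restrict to constants there. Finally, restriction from $p^j\Gamma$ to $p^{j+1}\Gamma$ kills the higher cohomology of a trivial module in characteristic $p$.
\end{proof}

\subsection{A vanishing theorem}
Tensor products of $\cL$ or $L^\circ$ with $\cO^+$ are taken over $\cO_0$.

\begin{theorem}\label{thm:vanishing}
Fix $S_0\to\cS$ and $\delta>0$. The following holds for $(n,N)$ large. Let $Y\to\Fl_{S_0}$ be a spatial diamond with an action of $\cR_n$, on which the form $\langle\beta,\cdot\rangle|_{\n_z}$ has norm at least $\delta$ everywhere. Then $H^i([Y/H_n],\cL\otimes\cO^+)$ is bounded for $i\le3$.
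\end{theorem}
\begin{proof}
Put $P=Np^n$, and first consider the sheaf $L^\circ/u^P\otimes\cO^+$. Let $n\le m\le n+8c_0$ and $j=m+c_0-1$. By Lemma \ref{lem:D}(ii), on a fibre $H_m\backslash\cR_m(z)$ this sheaf is a direct sum of copies of the line bundle attached to $\psi$.

By Lemma \ref{lem:coordinates}, the fibre contains the polydisc $p^j\DD=p^{m+c_0}\n_z^\circ$, which contains the fibre for $m+2c_0$. Locally on $S$, choose the coordinates on $\DD$ so that $\langle\beta,\cdot\rangle=bT_1$ with $|b|\ge\delta$. Then choose v-locally $\eta$ with $\log\eta^\sharp=b$. On the space of pairs $(g,x)\in\cR_m(z)\times\widetilde\DD$ with $T(g)=p^j\log x^\sharp$, put
\[
f(g,x)=\Phi(g)-p^j\,\frac{\log[\eta]\log[x_1]}{t}.
\]
By \eqref{eq:phase} its residue is $O(p^{2m})$. On $S_0$ each of $u,\varpi$ divides a power of the other. So \eqref{eq:e} defines a unit $\e(f)$ modulo $u^P$ once $p^n/N$ is large enough. It transforms by $\psi$ under $H_m$ and by $\eta^{-p^j}$ under $\gamma_1$, and it is fixed by $\gamma_2,\gamma_3$. Division by $\e(f)$ identifies our line bundle on the polydisc with $\cO^+(\eta^{p^j})/u^P$.

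By Lemma \ref{lem:discs}(i), the hypothesis of Lemma \ref{lem:leray} holds with $m'=m+2c_0$ and $a=u^{cp^n}$, where $c$ is independent of $n$, $N$ and $Y$. Applying that lemma four times shows that $u^{4cp^n}$ kills the cohomology of $L^\circ/u^P\otimes\cO^+$ in degrees at most $3$. Hence it kills the $u^P$-torsion of $H^i([Y/H_n],\cL\otimes\cO^+)$. This group is $u$-power torsion, because $Y$ is quasi-compact and quasi-separated. If $N>4c$, the whole group is therefore killed by $u^{4cp^n}$.
\end{proof}

\section{Abstract mod $p$ local-global compatibility}\label{sec:abstract}

\subsection{A left exact functor}
Let $S\to\cS^\circ$ be affinoid perfectoid and let $r<1$ be a power of $p$. Let $\Omega\subset\Fl_S$ be the closed ball of radius $r$ around $z_0$. Let $\Omega'$ be the locus at distance at least $r$ from $z_0$, and put $\partial\Omega=\Omega\cap\Omega'$. These are quasi-compact opens. By Lemma \ref{lem:coordinates} they are stable under $\cR_n$ for large $n$.

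\begin{definition}
The pair $(S,r)$ is \emph{good} if $\Omega$ is a polydisc over $S^\sharp$ contained in $\Fl^a$, and $\cM|_\Omega$ reduces to a compact subgroup of $G$. In this case, for a smooth $\F[G]$-module $\tau$, put
\begin{align*}
\cH^i_S(\tau)&=H^i([\Omega/H_n],[\partial\Omega/H_n];\cF_\tau\otimes_\F\cL\otimes\cO^+),\\
\fV^\circ_S(\tau)&=\Hom_{\cO_0}(k_0/\cO_0,\cH^3_S(\tau)),\qquad\fV_S(\tau)=\fV^\circ_S(\tau)[1/u].
\end{align*}
\end{definition}

\begin{proposition}\label{prop:exact}
For $i<3$ the module $\cH^i_S(\tau)$ is almost zero. The functor $\fV_S$ is left exact.
\end{proposition}
\begin{proof}
By the Hochschild--Serre spectral sequence and d\'evissage, it suffices to show that $H^i(\Omega,\partial\Omega;\cF_\tau\otimes\cO^+/\varpi)$ is almost zero for $i<3$. Identify $\Omega$ with $\DD$. Let $\widetilde\Omega$ be the fibre product of $\widetilde\DD$ with a compact reduction of $\cM|_\Omega$. It is affinoid perfectoid and is a torsor over $\Omega$ under a profinite group, so we may compute on $\widetilde\Omega$.

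Write $(x_i^{1/p^j})^\sharp=1+(\varpi^{1/p^j})^\sharp Z_{i,j}$. Then $Z_{i,j}$ is a monic integral polynomial of degree $p$ in $Z_{i,j+1}$. So $\cO^+(\widetilde\DD)/\varpi$ is almost flat over $(R^{\sharp+}/p)[T_1/p,T_2/p,T_3/p]$. By almost purity, so is $\cO^+(\widetilde\Omega)/\varpi$. The boundary is the union of the three opens $|T_i/p|=1$. Hence the relative cohomology is almost the tensor product of $\tau$ with the local cohomology of $\cO^+(\widetilde\Omega)/\varpi$ along $(T_1/p,T_2/p,T_3/p)$. By almost flatness this is concentrated in degree $3$.

The second assertion follows, because $\Hom_{\cO_0}(k_0/\cO_0,-)[1/u]$ is left exact and turns $\approx$ into an isomorphism.
\end{proof}

\subsection{A spectral estimate}
We now use Lemma \ref{lem:theta}(ii): conjugation in $G$ makes $\alpha^{-1}\theta\alpha$ as small as we like.

\begin{proposition}\label{prop:spectral}
Let $S$ be a rank one geometric point of $\cS^\circ$ with $|u|=|\varpi|$. Let $\pi$ be a smooth $\F[G]$-module which is admissible and injective over some uniform open subgroup $J\le\Sp_4(K)$. Let $\T$ act on $\pi$ by $G$-endomorphisms, with each vector killed by a power of $\m$. Fix $M>0$. For $r$ small and then $(n,N)$ large, the pair $(S,r)$ is good and:
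\begin{itemize}
\item[(i)] $\fV_S$ factors additively through restriction to an open subgroup of $J$;
\item[(ii)] $\m^a\fV^\circ_S(\pi)\subset u^{\lceil aM\rceil}\fV^\circ_S(\pi)$ for infinitely many $a$.
\end{itemize}
\end{proposition}
\begin{proof}
Choose $e$ with $\m^e\pi^J=0$, and let $b$ be a large integer. Let $\alpha$ be as in Lemma \ref{lem:theta}(ii). The diagonal torus contracts $\mathfrak u$. So some $G$-conjugate $J^*$ of $J$ satisfies
\[
\|\langle\theta,\alpha X\alpha^{-1}\rangle\|\le p^{-b}\qquad(X\in\log J^*).
\]
Note that $\m^e\pi^{J^*}=0$, with the same $e$. For large $l$ the same bound holds with $\alpha$ replaced by any $\alpha'\in\cR_l(z_0)\alpha$.

The sheaf $\cR(z_0)\alpha$ is a reduction of $\cM$ to $\Sp_4(K)$. The subsheaf $\cR_l(z_0)\alpha$ contains an open neighbourhood of $\alpha$, so its image in $\Fl$ contains $\Omega$ for small $r$. Its part $Y$ over $\Omega$ is a torsor under the compact open subgroup
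\[
J'=\{h\in\Sp_4(K):\|\alpha h\alpha^{-1}-1\|\le p^{-l}\},
\]
which we may assume lies in $J$. For large $n$ the groupoid $\cR_n$ acts on $Y$. This gives goodness and (i). Let $\partial Y$ be the part over $\partial\Omega$.

Let $j$ tend to infinity, and put $J_j^*=(J^*)^{p^j}\subset J'$. For $h\in J_j^*$ and $\alpha'\in Y$ put $g_h=\alpha'h\alpha'^{-1}$. Expanding $h=\exp(p^jX)$ gives, for large $j$,
\[
g_h\in\cR_{j-c_b},\qquad\|\Phi(g_h)\|\le p^{-j-b},
\]
where $c_b$ depends on $b$ but not on $r$, $n$, $N$ or $j$. So for $n\le m\le j-c_b$ the element $h$ acts over $[Y/H_n\cR_m]$, and it acts on the fibre $H_m\backslash\cR_m(z)$ by $g\mapsto gg_h$.

Put $c_2=c_1+2c_0$, and let $j-c_b-4c_2\le m\le j-c_b$. The form $\langle\beta,\cdot\rangle|_{\n_z}$ vanishes at $z_0$, so it has norm at most $cr$ on $\Omega$. If $r$ is small in terms of $b$, then \eqref{eq:phase} gives $|\res\Phi|\le p^{-j-b}$ on $\cR_m(z)$. Hence $\e(\Phi)$ is defined modulo $u^P$, where
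\[
P=p^{j+b-c}
\]
and $c$ is independent of $b$. If $N$ is large in terms of $b$, then $Np^m\ge P$, so $H_m$ acts on $L^\circ/u^P$ by $\psi$. Thus $\e(\Phi)$ identifies $L^\circ/u^P\otimes\cO^+$ on the fibre with a direct sum of copies of $\cO^+/u^P$. This identification commutes with $h$, because $\e(\Phi(gg_h))=\e(\Phi(g))$.

Classes pulled back from the base are fixed by $h$. By Lemmas \ref{lem:coordinates} and \ref{lem:discs}(ii), the hypothesis of Lemma \ref{lem:leray} therefore holds for $a=u^{P/p^3}(h-1)$ and $m'=m+c_2$, whenever $m'$ is also in our range. Apply that lemma four times on $Y$, and four times on $\partial Y$. We find that
\[
\cN=H^3([Y/H_n],[\partial Y/H_n];L^\circ/u^P\otimes\cO^+)
\]
is killed by $u^{P/p}I_j^8$, where $I_j$ is the augmentation ideal of $J_j^*$. Here we used $8\le p^2$.

Since $\pi$ is injective over $J'$, the Hochschild--Serre spectral sequence shows that $(\pi\otimes\cN)^{J'}$ surjects onto $\cH_S^3(\pi)[u^P]$. Moreover
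\[
u^{P/p}(\pi\otimes\cN)^{J'}\subset(\pi\otimes\cN[I_j^8])^{J_j^*}\subset\pi[I_j^8]\otimes\cN .
\]
In $\F[[J^*]]$ the ideal generated by $I_j$ contains $I_0^{dp^j}$. Each quotient $\pi[I_0^{i+1}]/\pi[I_0^i]$ embeds $\T$-linearly in a sum of copies of $\pi^{J^*}$. So $\pi[I_j^8]$ is killed by $\m^a$ with $a=8dep^j$. Thus $u^{P/p}\m^a$ kills $\cH^3_S(\pi)[u^P]$, which contains $\fV_S^\circ(\pi)/u^P$. As $\fV^\circ_S(\pi)$ is torsion-free, we get $\m^a\fV^\circ_S(\pi)\subset u^{P-P/p}\fV_S^\circ(\pi)$. Finally $P/a=p^{b-c}/(8de)$, and $b$ was arbitrary.
\end{proof}

\subsection{Recovering the Weil group action}\label{sec:weil}
An element of $W_K$ acts on $C^\flat$, and its composite with a suitable power of the absolute Frobenius is $\Fpbar$-linear. In this way $W_K$ acts over $k$ on $\cS$, on $\Fl_\cS$ and on $\cM_\cS$. The action changes $\beta$ only by powers of $p$, so it preserves $z_0$, $\Omega$ and $\partial\Omega$.

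The untilt $\cS^\sharp$ is the base change to $C$ of $\Spa W(\cO_k)\setminus\{p[u]=0\}$. For $s>0$ it has a Gauss point $y_s$. If $K'/\breve K$ is finite with uniformizer $\pi'$, this point is given on $W(\cO_k)\otimes_{W(\Fpbar)}\cO_{K'}$ by
\[
\Big|\sum[a_i]\pi'^i\Big|=\sup|a_i|^s|\pi'|^i .
\]
The points $y_s$ form a continuous path in the Berkovich space of $\cS^\circ$. Inertia fixes each of them, and a Frobenius element carries $y_1$ to $y_q$. At $y_1$ we have $|u|=|\varpi|$. Let $\kappa_s$ be the completed residue field of $\cS$ at $y_s$.

\begin{lemma}\label{lem:invariants}
For every open subgroup $I'\le I_K$ we have $\kappa_s^{I'}=k$.
\end{lemma}
\begin{proof}
Let $K'$ correspond to $I'$. By the Ax--Sen--Tate theorem, $(\kappa_s^\sharp)^{I'}$ is the completed fraction field of $W(\cO_k)\otimes\cO_{K'}$. Its residue field is a rational function field in one variable over the residue field of $k$. The field $\kappa_s^{I'}$ is perfect, and $x\mapsto x^\sharp$ embeds its residue field in this function field. So $\kappa_s^{I'}$ and $k$ have the same residue field. They also have the same value group. As $k$ is spherically complete, they are equal.
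\end{proof}

The absolute Galois group of $\kappa_s$ is compact, so the fibre of $\cM$ at $z_0(y_s)$ reduces to a compact open subgroup $J_0\le G$. The map $\cM/J_0\to\Fl$ is \'etale and partially proper, so the reduction extends to a Berkovich neighbourhood of this point. By compactness we can therefore choose $r$ and finitely many affinoids $S_1,\dots,S_h\subset\cS^\circ$ such that each $(S_i,r)$ is good, and each $y_s$ with $1\le s\le q$ is interior to some $S_i$. Fix these choices. Fix also $(n,N)$ large enough for Theorem \ref{thm:vanishing} to apply over $\Omega'$ for each $S_i$, for both $\theta$ and $-\theta$. This is possible by Lemma \ref{lem:theta}(i) and the quasi-compactness of $\Omega'$. All these choices depend only on $K$ and $\F$.

\begin{definition}
Let $V$ be a $k_0$-Banach space on which $G_K$ acts through a finite quotient. We say that $V$ \emph{is attached to} a smooth $\F[G]$-module $\Pi$ if we are given $\cO(S)$-linear isomorphisms
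\[
V\ct_{k_0}\cO(S)\cong\fV_S(\Pi),
\]
for $S=S_i$ and for $S=y_s$ with $1\le s\le q$, compatible with restriction and with the action of $W_K$ on the points $y_s$.
\end{definition}

\begin{theorem}\label{thm:abstract}
Let $V_i$ be attached to $\Pi_i$ for $i=1,2$. A $G$-equivariant map $\Pi_1\to\Pi_2$ induces, functorially, a $k[G_K]$-linear map $V_1\ct k\to V_2\ct k$. If the first map is injective, so is the second.
\end{theorem}
\begin{proof}
We obtain compatible maps $\Theta_S:V_1\ct\cO(S)\to V_2\ct\cO(S)$. By Proposition \ref{prop:exact} they are injective if the given map is. Let $I'\le I_K$ be an open subgroup acting trivially on both $V_i$. Since $k_0$ is discretely valued, we may choose orthonormal bases of the $V_i$. Taking $I'$-invariants at $y_s$ and using Lemma \ref{lem:invariants}, we get $I_K$-equivariant maps
\[
\Theta_s:V_1\ct k\to V_2\ct k .
\]
Let $v\in V_1\ct k$, and let $f\in\cO(S_i)$ be a coordinate of $\Theta_{S_i}(v)$. Then $f(y_s)\in k$. For each $a\in k$ the function $s\mapsto|(f-a)(y_s)|=|f(y_s)-a|^s$ is continuous. So $s\mapsto f(y_s)$ is a continuous map into the totally disconnected field $k$, and it is locally constant. Hence $\Theta_s$ is independent of $s\in[1,q]$. A Frobenius element intertwines $\Theta_1$ and $\Theta_q$, so it commutes with $\Theta_1$.
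\end{proof}

\section{The cohomology of Shimura threefolds}\label{sec:global}
Fix global data as in the introduction, with $K=F_w$, $\rbar$ absolutely irreducible, and $\Pi=\Pi(\rbar)\neq0$.

\subsection{Some Shimura varieties}
Choose an isomorphism $\Qpbar\cong\mathbb C$. The embedding $F\subset K$ then gives an infinite place $v_\infty$. Let $D'$ be the quaternion algebra whose invariants differ from those of $D$ exactly at $w$ and $v_\infty$. Put $\cG'=\mathrm{GU}_2(D')$, and identify it with $\cG$ at the finite places other than $w$. It defines a Shimura datum of abelian type with reflex field $F$. Since $F\neq\Q$, the group $\cG'$ is anisotropic modulo its centre.

Let $U_1\le U^w$ be an open normal subgroup acting trivially on $\sigma$ and equal to $U^w$ outside $\Sigma$. Let $Z_1\le K^\times$ be an open pro-$p$ subgroup. Let $X_j$ be the Shimura variety of level $U_1H_jZ_1$. The group $H_1$ is torsion-free and embeds in the adjoint group. So each $X_j$ is a smooth projective threefold, and $X_\infty=\varprojlim X_j$ is an $H_n$-torsor over $X_n$. Put
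\[
\cI=\cG(F)\backslash\cG(\A_F^\infty)/U_1Z_1,\qquad\cA=C^\infty(\cI,\F).
\]
The space $\cA_\chi$ is cut out in $\cA\otimes\sigma$ by the actions of $U^w$ and of the centre away from $w$, since $F^\times Z_1=K^\times$. Let $J\le\Sp_4(K)$ be a uniform open subgroup. Arithmetic subgroups of $\cG$ are finite modulo the centre and $J$ is torsion-free. So $\cA$ and $\cA_\chi$ restrict to finite direct sums of copies of $C^\infty(J,\F)$. The same holds for the nonzero direct summand $\cA_{\chi,\m}$.

\begin{theorem}[\cite{DvHKZ,SW}]\label{thm:geometry}
Consider the Hodge--Tate period map $X_{\infty,C}\to\Fl$.
\begin{itemize}
\item[(i)] The groupoid $\cR$ acts on $X_{\infty,C}$, extending the action of $H_1$.
\item[(ii)] The preimage of $\Fl^a$ is isomorphic to $(\cM\times\cI)/G$ over $\Fl^a$. The isomorphism is compatible with $H_1$, with Hecke correspondences away from $w$, and with $W_K$, which acts trivially on $\cI$.
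\end{itemize}
\end{theorem}

Indeed, by \cite[Theorem I]{DvHKZ} the Shimura variety at infinite level is the fibre product of the Igusa stack and $\Fl$ over the stack of bundles. The groupoid $\cR$ is a subgroupoid of the self-product of $\Fl$ over that stack, and it commutes with $U_1Z_1$. This gives (i). Basic uniformization \cite{SW} identifies the basic fibre of the Igusa stack with the double coset space of $\cG$; see also \cite[Corollary 6.4.18]{vHS}. The Hecke and Frobenius compatibilities are part of the definition of an Igusa stack \cite[Definition 5.4]{Kim}.

Let $\lambda:\T\to\Qpbar$ be an eigensystem in the geometric \'etale cohomology $H^3(X_j,\Qpbar)_\m$, with eigenspace $W_\lambda$. For $v\notin\Sigma$ it gives a semisimple class in $\GSp_4(\Qpbar)$, with similitude $q_v^3\lambda(T_{v,0})$ and characteristic polynomial $(*)$. We identify $\mathrm{PGSp}_4$ with $\SO_5$, and write $P_s$ for the characteristic polynomial of $s\in\GSp_4$.

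\begin{theorem}\label{thm:classical}
There are integers $a,b$, depending only on sign conventions, and a finite set $\Sigma'\supset\Sigma$, independent of $j$ and $\lambda$, with the following properties. For $v\notin\Sigma'$ let $s_v$ be the above class multiplied by $q_v^a\lambda(T_{v,0})^b$.
\begin{itemize}
\item[(i)] $W_\lambda$ is unramified at $v$, and $P_{s_v}(\mathrm{Frob}_v)=0$ on $W_\lambda$.
\item[(ii)] There is a continuous semisimple $\rho_\lambda:G_F\to\SO_5(\Qpbar)$, unramified outside $\Sigma'$ and with distinct Hodge--Tate weights, such that the semisimple part of $\rho_\lambda(\mathrm{Frob}_v)$ is the image of $s_v$.
\end{itemize}
\end{theorem}

Part (i) is the Eichler--Shimura relation \cite[\S1.4]{DvHKZ}. Part (ii) is \cite[Theorems 1.1.2 and 3.2.7]{Shin}, applied to the restriction of an automorphic representation to the derived group of $\cG'$. Put $\rbar'=\rbar\otimes\omega^{-a}\chi^b$, where $\omega$ is the mod $p$ cyclotomic character. Then $P_{s_v}$ reduces to the characteristic polynomial of $\rbar'(\mathrm{Frob}_v)$.

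\subsection{Comparison with the local functor}
Put $\tH_i=\varprojlim_jH_i(X_j,\F)$. These groups are the homology of a perfect complex $\cC$ of $\Lambda$-modules. They carry commuting actions of $G_F$ and of the Hecke operators. Write $(-)^*$ for the continuous $k_0$-dual.

\begin{proposition}\label{prop:comparison}
Let $(S,r)$ be good, and let $(n,N)$ be large enough for Theorem \ref{thm:vanishing} to apply over $\Omega'$ for $\pm\theta$.
\begin{itemize}
\item[(i)] We have $\cD\otimes_\Lambda\tH_i=0$ for $i\ne3$, and $\cP=\cD\otimes_\Lambda\tH_3$ is a nonzero projective $\cD$-module.
\item[(ii)] There is a topological isomorphism $\cP^*\ct\cO(S)\cong\fV_S(\cA)$, compatible with Hecke operators, base change in $S$, and $W_K$.
\end{itemize}
\end{proposition}
\begin{proof}
For an $H_n$-stable open $U\subset\Fl_S$, let $X_U$ be the quotient of its preimage in $X_{\infty,S}$ by $H_n$. For $i\le3$ we have
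\begin{align*}
H^i(X_n,\cL)\otimes_{\cO_0}\cO^+(S)&\approx H^i(X_{n,S},\cL\otimes\cO^+)\approx H^i(X_{n,S},X_{\Omega'};\cL\otimes\cO^+)\\
&=H^i(X_\Omega,X_{\partial\Omega};\cL\otimes\cO^+)\approx\cH^i_S(\cA).
\end{align*}
The first step is the primitive comparison theorem \cite[Theorem 5.1]{Sch13}, extended to $\cL$ by d\'evissage and colimits, and base changed to $S$ using affinoid perfectoid covers. The second is Theorem \ref{thm:vanishing}, which applies by Theorem \ref{thm:geometry}(i). The third is excision. The last is Theorem \ref{thm:geometry}(ii), since the period map has profinite fibre $\cI$ over $\Fl^a$. Absolute Frobenius acts trivially on \'etale cohomology, so $W_K$ acts on $H^i(X_n,\cL)$ through the usual Galois action.

The group $H^i(X_n,\cL)$ is the group of continuous $\cO_0$-linear maps from $H_i(\cD^\circ\otimes_\Lambda\cC)$ to $k_0/\cO_0$. This homology module is finitely generated over $\cD^\circ$, so its $u$-power torsion is bounded. By flatness it becomes $\cD\otimes\tH_i$ on inverting $u$. The case $i=3$ now gives (ii). For $i<3$, Proposition \ref{prop:exact} gives $\cD\otimes\tH_i=0$.

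The same holds for $-\theta$, and $g\mapsto g^{-1}$ gives an anti-isomorphism between the rings $\cD$ for $\theta$ and $-\theta$. By Poincar\'e duality, the dual of $\cD\otimes\cC$ therefore has no cohomology in degrees above $3$. A perfect complex with no homology below degree $3$, whose dual has no cohomology above degree $3$, is a projective module in degree $3$. It is nonzero because $X_n$ has nonzero Euler characteristic, by Hirzebruch proportionality.
\end{proof}

Return to the choices of \S\ref{sec:weil}. Let $V_\chi\subset\cP^*\otimes\sigma$ be cut out by the same conditions as $\cA_\chi\subset\cA\otimes\sigma$, and put
\[
V(\rbar)=V_\chi[\m].
\]
By noetherianity of $\cP$ and admissibility of $\cA$, finitely many equations suffice on both sides. The functor $\fV_S$ is left exact, and $\cO(S)$ has an orthonormal basis over $k_0$ for an equivalent norm. Therefore
\begin{equation}\label{eq:attached}
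V_\chi\ct\cO(S)\cong\fV_S(\cA_\chi),\qquad V(\rbar)\ct\cO(S)\cong\fV_S(\Pi).
\end{equation}

\begin{proposition}\label{prop:nonzero}
We have $V(\rbar)\ne0$.
\end{proposition}
\begin{proof}
Write $V_\chi=Q^*$ with $Q$ a finitely generated $\cD$-module. If $V(\rbar)=0$, then $Q=\sum t_iQ$ for finitely many $t_i\in\m$. By the open mapping theorem there is $c$ such that $\max_i\|t_iv\|\ge|u|^c\|v\|$ on $V_\chi$. Let $S=\Spa\kappa$ be a geometric point over $y_1$. The inequality persists on $V_\chi\ct\kappa$. Iterating it, we find for each $v$ and each $a$ a monomial $\mu$ of degree $a$ in the $t_i$ with
\begin{equation}\label{eq:lower}
\|\mu v\|\ge|u|^{ca}\|v\| .
\end{equation}

Apply Proposition \ref{prop:spectral} to $\pi=\cA_{\chi,\m}$ with $M>c$. Choose $r'$, $n'\ge n$ and $N'\ge N$ so that both it and Proposition \ref{prop:comparison} apply. Mark the resulting objects with primes. We may enlarge $k_0$ to serve for both choices, as this does not change $V_\chi\ct\kappa$.

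We have $\fV'_S(\cA)\neq0$ by Proposition \ref{prop:comparison}. Over $J$, both $\cA$ and $\pi$ are nonzero finite sums of copies of the same module. So $\fV'_S(\pi)\ne0$ by Proposition \ref{prop:spectral}(i). Since $\cP^*=\Hom_\Lambda(\tH_3,L)$, Frobenius reciprocity and Lemma \ref{lem:D}(iii) give a continuous Hecke-equivariant injection $\cP'^*\to\cP^*$. We obtain continuous $\T$-linear injections
\[
\fV'_S(\pi)\hookrightarrow V'_\chi\ct\kappa\hookrightarrow V_\chi\ct\kappa .
\]
Let $v\neq0$ lie in the image. By Proposition \ref{prop:spectral}(ii), for infinitely many $a$ every monomial $\mu$ of degree $a$ satisfies $\|\mu v\|\le c'|u|^{Ma}$, with $c'$ independent of $a$. This contradicts \eqref{eq:lower}.
\end{proof}

\subsection{The global Galois action}
Call $\lambda$ \emph{general} if $\rho_\lambda$ has Zariski dense image in $\SO_5$. The next lemma uses the method of \cite{BLR,Nek}.

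\begin{lemma}\label{lem:general}
If $\lambda$ is general, then $W_\lambda$ is a direct sum of copies of a four-dimensional representation $r_\lambda$ such that $r_\lambda(\mathrm{Frob}_v)$ has characteristic polynomial $P_{s_v}$ for all $v\notin\Sigma'$.
\end{lemma}
\begin{proof}
By class field theory, the similitudes of the $s_v$ come from a character of $G_F$. Take the Zariski closure of the image of $G_F$ in $\GL(W_\lambda)\times\SO_5\times\mathbb G_m$. Let $\mathsf G$ be its preimage in $\GL(W_\lambda)\times\GSp_4$, a double cover. Let $\mathsf Z\subset\mathsf G$ be the closed set of pairs $(x,s)$ with $P_s(x)=0$. By Theorem \ref{thm:classical} and Chebotarev's theorem, $\mathsf G=\mathsf Z\cup(1,-1)\mathsf Z$. So each component lies in one of these two sets, and the identity component $\mathsf G^0$ lies in $\mathsf Z$.

The image of $\mathsf G^0$ in $\GSp_4$ contains $\Sp_4$, and the kernel $\mathsf U$ is unipotent. Each irreducible $\mathsf G^0$-constituent of $W_\lambda$ has its weights among those of the standard representation $\mathrm{std}$, so it is $\mathrm{std}$. Every constituent of $\End(\mathrm{std})$ has a zero weight. If $\mathsf U\ne1$, a maximal torus would therefore centralize some element $x\neq1$ of $\mathsf U$. For a regular element $y$ of this torus, $xy$ would be non-semisimple on $W_\lambda$, yet killed by a separable polynomial. So $\mathsf U=1$, and $W_\lambda=\mathrm{std}\otimes W'$ for a representation $W'$ of the component group.

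Comparing eigenvalues at the generic point of a component shows that it acts on $W'$ by $1$ or by $-1$. So $W_\lambda$ is a sum of copies of a representation $r_\lambda$, and $r_\lambda(\mathrm{Frob}_v)$ has semisimple part $\pm s_v$. If the sign is negative, Theorem \ref{thm:classical}(i) shows that the set of eigenvalues of $s_v$ is stable under negation. An element of $\GSp_4$ cannot have eigenvalues $x,x,x,-x$, so then $P_{-s_v}=P_{s_v}$.
\end{proof}

\begin{lemma}\label{lem:rare}
The non-general $\lambda$ contribute $o([H_n:H_j])$ to $\dim H^3(X_j,\Qpbar)_\m$ as $j\to\infty$.
\end{lemma}
\begin{proof}
We first find finitely many pairs $(v,f)$, with $v\notin\Sigma'$ and $f$ a nonzero regular class function on $\SO_5$, such that each non-general $\lambda$ has $f(s_v)=0$ for one of them.

Suppose that $\rho_\lambda$ is irreducible. Its image is infinite, $5$ is prime, and a torus in $\SO_5$ has a zero weight. By Clifford theory the identity component of its Zariski closure is irreducible. So a non-dense image lies in a principal $\SO_3$. The conjugacy classes of this subgroup form a curve, so one pair $(v,f)$ covers this case.

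Suppose that $\rho_\lambda$ is reducible. Then it preserves a nondegenerate subspace of dimension $1$ or $2$. Let $\eta$ be the determinant on that subspace. We claim that $\eta\neq1$. The five-dimensional representation attached to $\rbar$ has no nonzero invariant isotropic subspace, since $\rbar$ lies in no proper parabolic. So it is semisimple and multiplicity-free, with self-dual constituents. By Schur's lemma it has no trivial constituent. If $\eta=1$, then $\rho_\lambda$ contains the trivial character or a sum $\xi\oplus\xi^{-1}$, and reducing modulo $p$ gives a contradiction. There are finitely many quadratic characters $\eta$ unramified outside $\Sigma'$. For each one take $v$ with $\eta(\mathrm{Frob}_v)=-1$, and $f(s)=\det(1+s)$.

Fix a pair $(v,f)$. We use the limit multiplicity argument of \cite{DW}. By Matsushima's formula we must count vectors of level $U_1H_jZ_1$ in automorphic representations of $\cG'$ whose central character and archimedean component lie in fixed finite sets. Fix the central character. In the compact spherical unitary dual at $v$, the set $f=0$ is closed and has Plancherel measure zero. So for $\delta>0$ there is a positive definite spherical Hecke function $\phi_v$ with $\phi_v(1)<\delta$ and trace at least $1$ on this set. Fix a positive definite test function $\phi_\infty$ with trace at least $1$ on the relevant archimedean components.

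Apply the trace formula for the compact quotient to $\phi_\infty\phi_v$ times the idempotent of the level away from $v$. The normal subgroups $H_j$ shrink to $1$, so for large $j$ only the centre contributes. This bounds our count by $c\delta[H_n:H_j]$, with $c$ independent of $\delta$.
\end{proof}

\begin{proposition}\label{prop:typic}
As a representation of $G_F$, the space $V(\rbar)$ is a direct sum of copies of $\rbar'\otimes k_0$.
\end{proposition}
\begin{proof}
Let $\varpi_E$ be a uniformizer of $E$ and put $\Lambda_E=\cO_E[[H_n]]$. Define $\tH_i(\cO_E)$ as above, and let $M$ be the quotient of $\tH_3(\cO_E)$ by its $\Lambda_E$-torsion submodule $M_0$. We first show that
\begin{equation}\label{eq:P}
\cP=\cD\otimes_\Lambda M/\varpi_E .
\end{equation}
Call a $\Lambda$-module negligible if the exact functor $\cD\otimes_\Lambda-$ kills it. Negligible modules are torsion. We use Proposition \ref{prop:comparison}(i) and the exact sequences
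\[
0\to\tH_i(\cO_E)/\varpi_E\to\tH_i\to\tH_{i-1}(\cO_E)[\varpi_E]\to0 .
\]
The module $\tH_2(\cO_E)/\varpi_E$ is negligible. So is $\tH_2(\cO_E)[\varpi_E]$, which has a finite filtration by subquotients of it. Hence $\cP=\cD\otimes\tH_3(\cO_E)/\varpi_E$. The case $i=4$ shows that $M_0[\varpi_E]$ is negligible. As $M_0$ is torsion, $M_0/\varpi_E$ and $M_0[\varpi_E]$ have the same $\Lambda$-rank. So $M_0/\varpi_E$ is torsion, and it maps to zero in the projective module $\cP$. This proves \eqref{eq:P}.

Let $\mathbb B$ be the closure of the image of $\T[G_F]$ in $\prod_j\End H^3(X_j,E/\cO_E)_\m$. It acts on $\tH_3(\cO_E)_\m$ by duality. Let $\mathfrak J\subset\mathbb B$ be the ideal of elements killing $W_\lambda$ for every general $\lambda$ at every level. We claim that $\mathfrak J$ kills $M_\m$.

Suppose that $a\in\mathfrak J$ carries some class to a non-torsion class $z$. Then a $\Lambda_E$-valued cocycle on the chain complex takes a value $\delta\ne0$ on $z$. At level $j$, this cocycle maps the image of $a$ in $H_3(X_j,E)_\m$ onto a space containing $E[H_n/H_j]\delta$. By Harris's theorem \cite{Har} on the coinvariants of the torsion module $\Lambda_E/\Lambda_E\delta$, the latter space has dimension $(1-o(1))[H_n:H_j]$. This contradicts Lemma \ref{lem:rare}, and proves the claim.

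Take a finite nonempty set of general $\lambda$, and let $\T'$ be the local ring through which $\T$ acts on their eigenspaces. By Lemma \ref{lem:general}, the representation $\prod r_\lambda$ has traces in $\T'$, and it lifts the absolutely irreducible $\rbar'$. By \cite[Th\'eor\`eme 2]{Car} it is defined over $\T'$. By Nakayama's lemma, $\T[G_F]$ then acts on these eigenspaces through $M_4(\T')$. Passing to the limit, the quotient of $\mathbb B/\mathfrak J$ by the closed ideal generated by $\m$ is a quotient of $M_4(\F)$, with $G_F$ mapping through $\rbar'$.

By the claim and \eqref{eq:P}, the action of $\F[G_F]$ on $\cP^*[\m]=(\cD\otimes M/\m M)^*$ thus factors through $M_4(\F)$. The same is true of the submodule $V(\rbar)$ of $\cP^*[\m]\otimes\sigma$.
\end{proof}

\subsection{Mod $p$ local-global compatibility}
The multiplicity in Proposition \ref{prop:typic} may be infinite. The following lemma shows that this loses no information.

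\begin{lemma}\label{lem:summands}
Let $\rho_1,\rho_2$ be homomorphisms from a finite group to $\GSp_4(\Fpbar)$ with the same similitude character $\nu$. If the two four-dimensional representations have the same set of indecomposable summands, then $\rho_1$ and $\rho_2$ are conjugate.
\end{lemma}
\begin{proof}
The dimension determines the multiplicities of the summands, unless the set consists of two or three characters. In those cases the involution $\xi\mapsto\nu\xi^{-1}$ preserves multiplicities, and a fixed character has even multiplicity. So two characters have multiplicities $2,2$. Among three characters exactly one is fixed, and it has multiplicity $2$. Thus the representations are isomorphic.

We may now view $\rho_1,\rho_2$ as one representation with two symplectic forms of multiplier $\nu$. The forms differ by a self-adjoint equivariant automorphism $x$. Since $p$ is odd, $x$ has a square root which is a polynomial in $x$. It carries one form to the other.
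\end{proof}

\begin{theorem}\label{thm:main}
Let $p$ be odd. For $i=1,2$ let $\Pi(\rbar_i)\ne0$ be attached to global data as in the introduction, with local field $K$ and with $\rbar_i$ absolutely irreducible. Put $\rhobar_i=\rbar_i|_{G_K}$.
\begin{itemize}
\item[(i)] If $\Pi(\rbar_1)\cong\Pi(\rbar_2)$, then $\rhobar_1$ and $\rhobar_2$ are $\GSp_4(\Fpbar)$-conjugate.
\item[(ii)] If $\Pi(\rbar_1)$ embeds in $\Pi(\rbar_2)$, then $\rhobar_1$ embeds in a direct sum of copies of $\rhobar_2$.
\end{itemize}
\end{theorem}
\begin{proof}
In both cases the central characters $\chi_i|_{K^\times}$ agree. So the similitude characters $\chi_i\omega^{-3}$ agree on $G_K$, and so do the twists $\omega^{-a}\chi_i^b$.

By \eqref{eq:attached} and Propositions \ref{prop:nonzero} and \ref{prop:typic}, the space $V(\rbar_i)$ is attached to $\Pi(\rbar_i)$, and it is a nonzero direct sum of copies of $\rbar'_i\otimes k_0$. Apply Theorem \ref{thm:abstract} and remove the common twist. In case (ii) we get an embedding of $\rhobar_1\otimes k$ in a sum of copies of $\rhobar_2\otimes k$. The same then holds over $\F$, since $\Hom_{G_K}(\rhobar_1,\rhobar_2)$ commutes with extension of scalars.

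In case (i), each $\rhobar_i\otimes k$ is a direct summand of a sum of copies of the other, hence of a finite such sum. By the Krull--Schmidt theorem they have the same indecomposable summands over $k$, and therefore over $\Fpbar$. We conclude by Lemma \ref{lem:summands}.
\end{proof}

\end{document}
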